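\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}

\title[Amalgams and the amenablish radical by averaging]{$C^*$-simplicity of amalgams and the amenablish radical by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D25, 20E06 (Primary) 46L05, 43A07 (Secondary)}
\keywords{$C^*$-simplicity, Powers averaging, amalgamated free product, radical class}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ivanov and Omland
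that the $C^*$-simple groups form a residual class,
so that a group is $C^*$-simple exactly when its amenablish radical is trivial.
The proof rests on Powers' norm estimate and the minimax theorem,
and assumes no known characterization or permanence property of $C^*$-simplicity.

The same estimate yields their criteria for amalgamated free products,
and their example of an amalgam that has the unique trace property without being $C^*$-simple.
\end{abstract}

\maketitle

\section{Introduction}

The study of simplicity of reduced group $C^*$-algebras began with an averaging argument.
Powers \cite{Powers} showed that in the reduced $C^*$-algebra of a nonabelian free group,
every element can be brought close to a scalar by averaging its conjugates under the group.
His method was extended to many groups acting on trees by de~la~Harpe \cite{Harpe} and by de~la~Harpe and Pr\'eaux \cite{HP}.

A discrete group $G$ is \emph{$C^*$-simple} when $C^*_r(G)$ is simple,
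and has the \emph{unique trace property} when $C^*_r(G)$ has only one tracial state.
The general theory of these properties came from a different direction.
Kalantar and Kennedy \cite{KK} characterized $C^*$-simplicity through the action on the Furstenberg boundary.
Breuillard, Kalantar, Kennedy, and Ozawa \cite{BKKO} used this to show that it passes to normal subgroups and extensions
and implies the unique trace property,
and Le~Boudec \cite{Boudec} proved that the latter property is strictly weaker.
Haagerup \cite{Haagerup} and Kennedy \cite{Kennedy} deduced from the boundary characterization
that Powers' averaging works in every $C^*$-simple group.

Ivanov and Omland \cite{IO} call a group \emph{amenablish} if its only $C^*$-simple quotient is the trivial one.
They proved that every group has a largest normal amenablish subgroup,
and that this is also the smallest normal subgroup with $C^*$-simple quotient.
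Their proof passes to a transfinite chain of normal subgroups
and shows that the product of the Furstenberg boundaries of its successive quotients is a free boundary.
It depends on the main theorem of \cite{KK} and on several results of \cite{BKKO}.
They also gave criteria for $C^*$-simplicity of amalgams, later extended in \cite{BIO},
and an explicit amalgam $\Gamma$ that has the unique trace property but is not $C^*$-simple.

In this article we prove these results by averaging alone.
The idea is to regard averaging as a property of conjugation-invariant subsets of $G$.
The subsets that can be averaged away are closed under unions, and $G\setminus N$ is one of them when $G/N$ is $C^*$-simple.
The two closure properties behind the radical then come down to the identities
\[
G\setminus\bigcap_\alpha N_\alpha=\bigcup_\alpha\,(G\setminus N_\alpha)
\quad\text{and}\quad
G\setminus\{e\}=(G\setminus N)\cup(N\setminus\{e\}).
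\]
To avoid merely shifting the difficulty to \cite{KK,BKKO,Haagerup,Kennedy},
we also give short proofs of the Haagerup--Kennedy theorem and of the passage to normal subgroups.
No universal boundary, injective envelope, or crossed product appears.
We use only the standard facts on amenability and convexity recalled below, and the existence of the Bass-Serre tree.

Section~\ref{sec:prelim} contains the norm estimate.
We apply it to amalgams in Section~\ref{sec:amalgams} and to $\Gamma$ in Section~\ref{sec:example}.
The final two sections treat arbitrary groups and lead to the main result, Theorem~\ref{thm:main},
whose proof is independent of Sections~\ref{sec:amalgams} and~\ref{sec:example}.
The further results of \cite[Section~7]{IO}, such as the transfinite description of the radical, are not needed and are not revisited.

\section{Preliminaries}\label{sec:prelim}

Groups are discrete and of arbitrary cardinality, and the trivial group counts as $C^*$-simple.
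We view the group algebra $\C[G]$ inside $C^*_r(G)$, with norm $\|\cdot\|$ and canonical faithful trace $\tau$.
For $a\in\C[G]$ we write $a(s)$ for its coefficients and put $a(S)=\sum_{s\in S}a(s)$.
The norm of $a$ is the same in any subgroup containing its support.

Let $\lambda_{G/L}$ denote the permutation representation on $\ell^2(G/L)$.
If $L$ is amenable, then $\lambda_{G/L}$ extends to $C^*_r(G)$ \cite[Theorems~F.3.5 and~G.3.2]{BHV}.
The vector state at $\delta_L$ then gives
\begin{equation}\label{eq:lower}
|a(L)|\leq\|a\|\qquad\text{for all $a\in\C[G]$ and all amenable $L\leq G$.}
\end{equation}

For a finitely supported probability measure $\nu$ on $G$ and $a\in C^*_r(G)$, we call
\[
\nu\cdot a=\sum_g\nu(g)\,gag^{-1}
\]
an \emph{average} of $a$.
The map $a\mapsto\nu\cdot a$ is linear and contractive, and it preserves every tracial state.
An average of an average of $a$ is again an average of $a$.

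\begin{definition}
An element of $\C[G]$ \emph{averages to zero} if it has averages of arbitrarily small norm.
A conjugation-invariant set $S\subseteq G$ is \emph{negligible} if every element of $\C[G]$ supported in $S$ averages to zero.
\end{definition}

\begin{lemma}\label{lem:negligible}
Let $G$ be a group and $N$ a normal subgroup.
\begin{itemize}
\item[(i)] Any union of negligible sets is negligible.
\item[(ii)] If $(G/N)\setminus\{e\}$ is negligible in $G/N$, then $G\setminus N$ is negligible in $G$.
\item[(iii)] If $G\setminus\{e\}$ is negligible, then $G$ is $C^*$-simple.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Supports are finite, so it is enough to treat two negligible sets $S_1,S_2$.
Let $a=a_1+a_2$ with $a_i$ supported in $S_i$, and choose $\nu_1$ with $\|\nu_1\cdot a_1\|<\eps$.
Since $\nu_1\cdot a_2$ is still supported in $S_2$, there is $\nu_2$ with $\|\nu_2\cdot(\nu_1\cdot a_2)\|<\eps$.
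Then $\|\nu_2\cdot(\nu_1\cdot a)\|<2\eps$.

(ii) Let $a$ be supported in $G\setminus N$ and put $b=\sum_s|a(s)|s$.
For $\xi\in\ell^2(G)$ define $\bar\xi\in\ell^2(G/N)$ by $\bar\xi(gN)=\|\xi|_{gN}\|_2$, so that $\|\bar\xi\|=\|\xi\|$.
The triangle inequality gives $\overline{(\nu\cdot a)\xi}\leq\lambda_{G/N}(\nu\cdot b)\bar\xi$ pointwise, and hence
\[
\|\nu\cdot a\|\leq\|\lambda_{G/N}(\nu\cdot b)\|.
\]
The image of $b$ in $\C[G/N]$ is supported off the identity, and every $\nu$ on $G/N$ lifts to $G$.
So the right-hand side can be made arbitrarily small.

(iii) A nonzero closed ideal contains some $y$ with $\tau(y)=1$, since $\tau$ is faithful.
Choose $a\in\C[G]$ with $a(e)=0$ and $\|y-1-a\|<1/2$, and then $\nu$ with $\|\nu\cdot a\|<1/2$.
The element $\nu\cdot y$ lies in the ideal and is invertible, as $\|\nu\cdot y-1\|<1$.
\end{proof}

By a \emph{$G$-space} we mean a nonempty Hausdorff space, not necessarily compact, on which $G$ acts by homeomorphisms.
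The stabilizer of $x$ is denoted by $G_x$.

\begin{definition}
A $G$-space $X$ is \emph{compressing} if for every nonempty open $U\subseteq X$ and every $\eps>0$
there is a finitely supported probability measure $\nu$ on $G$ such that
\begin{equation}\label{eq:compress}
\nu(\{g : y\notin gU\})\leq\eps\qquad\text{for all }y\in X.
\end{equation}
\end{definition}

Given $x\in X$, a subgroup $L\leq G_x$, and a set $U\subseteq X$,
let $P_U$ be the projection of $\ell^2(G/L)$ onto the closed span of the vectors $\delta_{hL}$ with $hx\in U$.
Conjugation by $\lambda_{G/L}(g)$ takes $P_U$ to $P_{gU}$.
The next lemma is Powers' estimate \cite{Powers}, with disjointness of translates relaxed to \eqref{eq:compress}.

\begin{lemma}\label{lem:powers}
Let $X$ be compressing, $x\in X$, $L\leq G_x$, and $\pi=\lambda_{G/L}$.
If $a\in\C[G]$ satisfies $P_U\pi(a)P_U=0$ for some nonempty open set $U$, then $\inf_\nu\|\pi(\nu\cdot a)\|=0$.
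\end{lemma}

\begin{proof}
Put $Q_g=1-P_{gU}$.
The hypothesis gives $\pi(a)=Q_e\pi(a)+P_U\pi(a)Q_e$, so for all $g\in G$ and all unit vectors $\xi,\eta$,
\[
|\langle\pi(gag^{-1})\xi,\eta\rangle|\leq\|\pi(a)\|\,\bigl(\|Q_g\xi\|+\|Q_g\eta\|\bigr).
\]
If $\nu$ satisfies \eqref{eq:compress}, then $\sum_g\nu(g)Q_g\leq\eps$,
and so $\sum_g\nu(g)\|Q_g\xi\|\leq\sqrt\eps$ by the Cauchy--Schwarz inequality.
The same holds for $\eta$.
Thus $\|\pi(\nu\cdot a)\|\leq2\sqrt\eps\,\|\pi(a)\|$.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $X$ be a compressing $G$-space.
\begin{itemize}
\item[(i)] If the support of $a\in\C[G]$ misses $G_x$ for some $x\in X$, then $a$ averages to zero.
\item[(ii)] If a normal subgroup $N$ contains every element that fixes some nonempty open set pointwise, then $G\setminus N$ is negligible.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Choose an open neighborhood $U$ of $x$ with $sU\cap U=\varnothing$ for all $s$ in the support of $a$,
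and apply Lemma~\ref{lem:powers} with $L=\{e\}$.

(ii) The fixed-point sets of finitely many elements of $G\setminus N$ are closed and nowhere dense.
They therefore do not cover $X$, and (i) applies.
\end{proof}

\section{Free products of groups with amalgamation}\label{sec:amalgams}

Let $G=G_0*_HG_1$ be \emph{nondegenerate}, meaning that both indices $[G_i:H]$ are at least $2$ and one is at least $3$.
Its Bass-Serre tree $T$ has vertices $G/G_0\sqcup G/G_1$, and the edge $gH$ joins $gG_0$ to $gG_1$; see \cite{Serre}.
Deleting an edge leaves two \emph{half-trees}, each rooted at an endpoint of that edge.
Let $A_0$ and $A_1$ be the half-trees of the edge $H$, rooted at $G_0$ and $G_1$,
and let $K_i$ be the pointwise stabilizer of $A_i$.
Equivalently, $K_i$ is the intersection of $H$ with all $gHg^{-1}$,
where $g$ is a reduced word beginning in $G_i\setminus H$, which is the definition used in \cite{IO}.
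The \emph{kernel} $\ker G=K_0\cap K_1$ consists of the elements acting trivially on $T$,
and the \emph{interior} $\Int G$ is the normal closure of $K_0\cup K_1$.

The set $\partial T$ of ends is a $G$-space, with a basis formed by the sets $\partial B$ of ends of half-trees $B$.

\begin{lemma}\label{lem:tree}
The following hold.
\begin{itemize}
\item[(i)] For any half-trees $A,B$ and any $n$, there are $n$ disjoint translates of $A$ inside $B$.
In particular, each of $K_0,K_1$ is conjugate to a subgroup of the other.
\item[(ii)] The $G$-space $\partial T$ is compressing.
\item[(iii)] If $s\in G$ fixes a nonempty open set $U\subseteq\partial T$ pointwise, then $s\in\Int G$.
If $U=\partial T$, then $s\in\ker G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The tree has no leaves and every edge has an endpoint of degree at least $3$, so $B$ contains $n$ disjoint half-trees.
A half-tree rooted in $G/G_i$ is a translate of $A_i$.
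So each of them becomes a translate of $A$ after its root is moved one step outwards, if necessary.

(ii) Given $U\supseteq\partial B$, let $A$ be the half-tree complementary to $B$, and choose disjoint translates $g_1A,\dotsc,g_nA$.
An end lies outside $g_jU$ for at most one $j$,
so the uniform measure on $g_1,\dotsc,g_n$ satisfies \eqref{eq:compress} with $\eps=1/n$.

(iii) The element $s$ fixes the median vertex $v$ of three distinct ends in $U$,
and hence every vertex on a ray from $v$ to an end in $U$.
By (i) there is a half-tree $B$ with $v\notin B$ and $\partial B\subseteq U$.
Each vertex of $B$ lies on such a ray, so $s$ lies in a conjugate of $K_0$ or $K_1$.
If $U=\partial T$, then every vertex of $T$ lies on such a ray.
\end{proof}

Part (iii) below is \cite[Theorem~5.9]{IO}.
Its proof uses the device of Haagerup and Olesen \cite{HO}, as does the second proof of \cite[Proposition~3.5]{IO}.
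Replacing $H$ in that proof by a group of elements acting trivially near an end removes the need for $H$ to be amenable.

\begin{theorem}\label{thm:amalgam}
Let $G$ be a nondegenerate amalgam.
\begin{itemize}
\item[(i)] If $\ker G=\{e\}$, then $G$ has the unique trace property.
\item[(ii)] The set $G\setminus\Int G$ is negligible. In particular, $G$ is $C^*$-simple if $K_0=K_1=\{e\}$.
\item[(iii)] If $K_0$ or $K_1$ is amenable, then $G$ is $C^*$-simple if and only if $K_0=K_1=\{e\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Each $s\neq e$ moves some end, so it averages to zero by Corollary~\ref{cor:powers}(i).
Hence every tracial state vanishes at $s$.

(ii) Combine Lemma~\ref{lem:tree}, Corollary~\ref{cor:powers}(ii), and Lemma~\ref{lem:negligible}(iii).

(iii) One direction is (ii). For the other, suppose that $K_0$ or $K_1$ is nontrivial.
By Lemma~\ref{lem:tree}(i), both are then nontrivial and amenable.
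Fix an end $x$, and let $L\leq G_x$ consist of the elements fixing pointwise some half-tree $B$ with $x\in\partial B$.
Following a ray towards $x$ exhibits $L$ as an increasing union of conjugates of $K_0$ and $K_1$, so $L$ is amenable.
By construction,
\begin{equation}\label{eq:germ}
hx\in\partial A_i\quad\Longrightarrow\quad K_i\subseteq hLh^{-1}.
\end{equation}
Thus $\ell^2(G/L)$ is the sum of the $H$-invariant ranges of $P_{\partial A_0}$ and $P_{\partial A_1}$,
and $K_i$ acts trivially on the range of $P_{\partial A_i}$.
For $s_i\in K_i\setminus\{e\}$, the element $c=(1-s_0)(1-s_1)$ therefore acts as zero, although $\tau(c)\geq1$.
So the kernel of $\lambda_{G/L}$ is a nonzero proper ideal of $C^*_r(G)$.
\end{proof}

The combinatorial criterion of \cite[Theorem~3.2]{IO} can be read off from the same picture.
A group $G$ is a \emph{Powers group} if for all finite $F\subseteq G\setminus\{e\}$ and all $n$
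there is $D\subseteq G$ such that $sD\cap D=\varnothing$ for $s\in F$ and $G\setminus D$ has $n$ disjoint left translates.
It has the \emph{free semigroup property} if each finite subset has a left translate that freely generates a semigroup.

\begin{proposition}\label{prop:combinatorial}
For a nondegenerate amalgam $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $K_0=K_1=\{e\}$;
\item[(ii)] every finite subset of $G\setminus\{e\}$ has a conjugate disjoint from $H$;
\item[(iii)] every finite subset of $H\setminus\{e\}$ has a conjugate disjoint from $H$.
\end{itemize}
When they hold, $G$ is a Powers group with the free semigroup property.
\end{proposition}

\begin{proof}
Assume (i), and let $F\subseteq G\setminus\{e\}$ be finite.
By Lemma~\ref{lem:tree}(iii) and the proof of Corollary~\ref{cor:powers}(ii), some end $x$ is moved by all of $F$.
Any edge sufficiently far along a ray to $x$ is then moved by all of $F$, which gives (ii).
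Clearly (ii) implies (iii).
If (i) fails, pick $s_i\in K_i\setminus\{e\}$.
Every edge is fixed by $s_0$ or $s_1$, so $\{s_0,s_1\}$ violates (iii).

With $F$ and $x$ as above, choose a half-tree $B$ with $x\in\partial B$ and $s\partial B\cap\partial B=\varnothing$ for all $s\in F$.
By Lemma~\ref{lem:tree}(i), the set $D=\{h:hx\in\partial B\}$ witnesses the Powers property.

Finally, let $E\subseteq G$ be finite; we may assume $|E|\geq2$.
Pick $t\notin E$.
As above, there is a half-tree $B$ such that the sets $s\partial B$, $s\in E\cup\{t\}$, are disjoint.
Choose $g$ taking the half-tree complementary to $tB$ into $B$.
The sets $gs\partial B$, $s\in E$, are disjoint nonempty subsets of $\partial B$,
so $gE$ freely generates a semigroup by ping-pong.
\end{proof}

\section{An example}\label{sec:example}

We recall the group $\Gamma$ of \cite[Section~4]{IO}.
Below, $u$ and $v$ denote nonempty binary words and $w$ a possibly empty one.
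If $u$ is a proper prefix of $v$, let $u*v$ be $v$ with the letter following $u$ switched; otherwise let $u*v=v$.
The group $H$ has generators $h(u)$ and relations
\[
h(u)^2=e,\qquad h(u)h(v)h(u)=h(u*v)\quad(|u|\leq|v|).
\]
The group $G_0$ is obtained by adding a generator $g_0$ and the relations
\[
g_0^2=(g_0h(1))^3=e,\qquad g_0h(10w)g_0=h(0w),\qquad g_0h(11w)g_0=h(11w).
\]
The group $G_1$ is defined in the same way with $0$ and $1$ interchanged,
and $\Gamma$ is given by all these generators and relations.

Le~Boudec observed that $\Gamma$ is one of the groups of tree automorphisms from \cite{Boudec}; see \cite[Remark~4.7]{IO}.
Starting from the action on a tree lets us skip the computation of intersections of conjugates of $H$.

\begin{theorem}\label{thm:gamma}
The group $\Gamma$ is a nondegenerate amalgam $G_0*_HG_1$ with trivial kernel.
It has the unique trace property and is not $C^*$-simple.
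\end{theorem}

\begin{proof}
Let $T'$ be the $3$-regular tree whose vertices are the nonempty binary words,
with $u$ adjacent to $u0$ and $u1$, and with $0$ adjacent to $1$.
Let the generators act by the interchanges
\[
h(u)\colon u0w\leftrightarrow u1w,\qquad g_0\colon 0w\leftrightarrow10w,\qquad g_1\colon 1w\leftrightarrow01w,
\]
fixing all other vertices.
The involutions $g_0$ and $h(1)$ act as two transpositions of the three branches at the vertex $1$,
and similarly for $g_1$ and $h(0)$ at $0$.
An automorphism sending $vw$ to $v'w$ for all $w$ conjugates $h(v)$ to $h(v')$.
So all the relations hold, and $\Gamma$ acts on $T'$.

Let $Z_k\leq H$ be generated by the commuting involutions $h(u)$ with $|u|=k$.
It is normalized by $Z_j$ for $j<k$, so $H$ is the increasing union of the finite groups $Z_1\dotsm Z_n$, and is amenable.
A nontrivial element of $H$ has the form $z_k\dotsm z_n$, where $z_j\in Z_j$ and $z_k$ is a nonempty product of distinct generators of $Z_k$.
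If $h(u)$ is one of these, the element sends $u0$ to $u1$.
Thus $H$ acts faithfully on $T'$.
In particular, it embeds in $G_0$ and $G_1$, and $\Gamma=G_0*_HG_1$.

The elements $h(u)$ with $u\neq1$ are permuted under conjugation by $g_0$ and $h(1)$.
They thus generate a normal subgroup $M$ of $G_0$, and $G_0/M$ is a quotient of the symmetric group $S_3$.
As $H=M\langle h(1)\rangle$, we get $[G_0:H]\leq3$.
But $G_0$ fixes the vertex $1$ and is transitive on the three edges there, while $H$ fixes the edge $\{0,1\}$.
So $G_0/H$ is identified with these three edges, and likewise $G_1/H$ with the edges at $0$.
The equivariant map from the Bass-Serre tree to $T'$ sending $G_0$ to $1$ and $G_1$ to $0$
is therefore a covering of trees, hence an isomorphism.

Since $\ker\Gamma\subseteq H$ and $H$ acts faithfully, $\ker\Gamma=\{e\}$.
The half-tree $A_0$ consists of the words beginning with $1$, so $h(0w)\in K_0$; similarly $h(1w)\in K_1$.
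Thus $K_0\subseteq H$ is nontrivial and amenable, and Theorem~\ref{thm:amalgam} finishes the proof.
\end{proof}

\section{Actions with amenable stabilizers}\label{sec:actions}

For an arbitrary group, we replace the ends of the tree by the extreme points of a set of means.
The construction is a variant of Glasner's \cite[Theorem~III.2.3]{Glasner}.
Besides the Krein--Milman theorem, it uses two classical facts about a compact convex set $K$ in a locally convex space.
First, if $C\subseteq K$ is closed, then $C$ contains every extreme point of its closed convex hull (Milman, see \cite[Theorem~3.25]{Rudin}).
Second, if $\mathcal F$ is a convex set of continuous affine real functions on $K$, then by the minimax theorem \cite{Fan},
\[
\inf_{f\in\mathcal F}\,\max_{m\in K}f(m)=\max_{m\in K}\,\inf_{f\in\mathcal F}f(m).
\]

\begin{lemma}\label{lem:existence}
Every group $G$ has a compressing $G$-space with amenable stabilizers.
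\end{lemma}

\begin{proof}
The means on $G$, that is, the states on $\ell^\infty(G)$, form a weak$^*$-compact convex set on which $G$ acts by left translation.
By Zorn's lemma it has a minimal nonempty closed convex invariant subset $K$.
Let $X$ be the set of extreme points of $K$.
If $m\in X$, then $G_m$ acts freely on $G$, so there is a $G_m$-equivariant map $G\to G_m$.
It carries $m$ to an invariant mean on $G_m$, which is therefore amenable.

Let $U\subsetneq X$ be nonempty and relatively open, and let $C$ be the closure of $X\setminus U$ in $K$.
A point of $U$ lies outside $C$, and by Milman's theorem outside its closed convex hull.
Separating and normalizing, we obtain a continuous affine function $f$ on $K$ with $\min_Kf=0$ and $f\geq1$ on $C$.
By minimality, $K$ is the closed convex hull of the orbit of any $m\in K$, so $\inf_gf(g^{-1}m)=0$.
Given $\eps>0$, the minimax theorem, applied to the convex hull of the translates of $f$, now provides $\nu$ with
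\[
\sum_g\nu(g)f(g^{-1}m)\leq\eps\qquad\text{for all }m\in K.
\]
Since $f(g^{-1}y)\geq1$ whenever $y\in X\setminus gU$, this implies \eqref{eq:compress}.
\end{proof}

The next result is due to Haagerup \cite[Theorem~4.5]{Haagerup} and Kennedy \cite[Theorem~6.3]{Kennedy}.
The idea of testing simplicity on the representation attached to an amenable stabilizer comes from \cite{BKKO,Ozawa}.
Here it becomes a second application of Lemma~\ref{lem:powers}.

\begin{theorem}\label{thm:averaging}
A group $G$ is $C^*$-simple if and only if $G\setminus\{e\}$ is negligible.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:negligible}(iii).
Let $G$ be $C^*$-simple, take $X$ from Lemma~\ref{lem:existence}, and fix $x\in X$.
The representation $\pi=\lambda_{G/G_x}$ extends to $C^*_r(G)$, and is isometric by simplicity.
If $s$ fixes a nonempty open set $U$ pointwise, then $\pi(1-s)P_U=0$, so $1-s$ averages to zero by Lemma~\ref{lem:powers}.
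As averaging preserves $\tau$, we get $\tau(1-s)=0$, that is, $s=e$.
Now apply Corollary~\ref{cor:powers}(ii) with $N=\{e\}$.
\end{proof}

The following is part of \cite[Theorem~1.4]{BKKO}, where it is proved by extending the action of $N$ on its Furstenberg boundary to $G$.
We need no such extension, because averaging to zero is evidently preserved by automorphisms.
Automorphism invariance plays a similar role for uniformly recurrent subgroups in \cite[Section~2]{BMB}.

\begin{proposition}\label{prop:normal}
Every normal subgroup $N$ of a $C^*$-simple group $G$ is $C^*$-simple.
\end{proposition}

\begin{proof}
Fix a point $x$ in a compressing $N$-space with amenable stabilizers.
Let $a\in\C[N]$ have support $F\subseteq N\setminus\{e\}$, and put $b=\sum_{s\in F}s$.
By Theorem~\ref{thm:averaging} there is $\nu$ on $G$ with $\|\nu\cdot b\|<1$, so \eqref{eq:lower} gives
\[
\sum_g\nu(g)\,|gFg^{-1}\cap N_x|=(\nu\cdot b)(N_x)<1.
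\]
Hence $gFg^{-1}$ misses $N_x$ for some $g\in G$, and $gag^{-1}$ averages to zero in the group $N$ by Corollary~\ref{cor:powers}(i).
Conjugation by $g^{-1}$ is an automorphism of $N$, so $a$ also averages to zero in $N$.
Lemma~\ref{lem:negligible}(iii) now applies to $N$.
\end{proof}

\section{The amenablish radical}\label{sec:radical}

Given a class of groups and a group $G$,
let $\rho(G)$ be the subgroup generated by the normal subgroups of $G$ in the class,
and let $\rho^*(G)$ be the intersection of the normal subgroups with quotient in the class.
As in \cite[Definition~6.1]{IO}, the class is \emph{radical} if it is closed under quotients,
contains every $\rho(G)$, and always has $\rho(G/\rho(G))=\{e\}$.
It is \emph{residual} if it is closed under normal subgroups,
contains every $G/\rho^*(G)$, and always has $\rho^*(\rho^*(G))=\rho^*(G)$.

Part (i) of the next statement is \cite[Proposition~7.2]{IO}, and part (ii) is from \cite[Theorem~1.4]{BKKO}.

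\begin{proposition}\label{prop:closure}
Let $N$ and $N_\alpha$, $\alpha\in\Lambda$, be normal subgroups of a group $G$.
\begin{itemize}
\item[(i)] If every $G/N_\alpha$ is $C^*$-simple, then so is $G/\bigcap_\alpha N_\alpha$.
\item[(ii)] If $N$ and $G/N$ are $C^*$-simple, then so is $G$.
\end{itemize}
\end{proposition}

\begin{proof}
In (i) we may assume that $\bigcap_\alpha N_\alpha=\{e\}$, so that $G\setminus\{e\}$ is the union of the sets $G\setminus N_\alpha$.
In (ii) it is the union of $G\setminus N$ and $N\setminus\{e\}$.
All these sets are negligible in $G$ by Theorem~\ref{thm:averaging} and Lemma~\ref{lem:negligible}(ii).
Parts (i) and (iii) of that lemma show that $G$ is $C^*$-simple.
\end{proof}

We can now prove \cite[Corollary~7.3]{IO}.

\begin{theorem}\label{thm:main}
The $C^*$-simple groups form a residual class, and the amenablish groups form a radical class.
Every group $G$ has a largest normal amenablish subgroup $R(G)$, its \emph{amenablish radical},
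and $R(G)$ is the smallest normal subgroup of $G$ with $C^*$-simple quotient.
In particular, $G$ is $C^*$-simple if and only if $R(G)=\{e\}$.
\end{theorem}

\begin{proof}
Define $R(G)$ as the intersection of all normal subgroups with $C^*$-simple quotient.
It is characteristic, and $G/R(G)$ is $C^*$-simple by Proposition~\ref{prop:closure}(i).
It follows that $R(R(G))$ is normal in $G$, and that $G/R(R(G))$ is $C^*$-simple by Proposition~\ref{prop:closure}(ii).
Hence $R(R(G))=R(G)$.
Together with Proposition~\ref{prop:normal}, this shows that the $C^*$-simple groups form a residual class.

The equality $R(R(G))=R(G)$ says that $R(G)$ is amenablish.
If $A$ is any normal amenablish subgroup of $G$, then its image in $G/R(G)$ is $C^*$-simple by Proposition~\ref{prop:normal}, and so is trivial.
Thus $R(G)$ is the largest normal amenablish subgroup.
Finally, quotients of amenablish groups are amenablish,
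and $R(G/R(G))=\{e\}$ because $G/R(G)$ is $C^*$-simple.
So the amenablish groups form a radical class.
\end{proof}

We end by returning to amalgams, recovering \cite[Proposition~5.4 and Corollary~7.11]{IO}.
The original proof of the latter relies on the simplicity of a subgroup of index four in $\Gamma$, which is not needed here.

\begin{corollary}
Let $G$ be a nondegenerate amalgam.
\begin{itemize}
\item[(i)] $G$ is $C^*$-simple if and only if $\Int G$ is $C^*$-simple.
\item[(ii)] If $K_0$ or $K_1$ is amenable, then $\Int G\subseteq R(G)$. In particular, $\Gamma$ is amenablish.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If $\Int G$ is $C^*$-simple, then $(\Int G)\setminus\{e\}$ and $G\setminus\Int G$ are negligible
by Theorems~\ref{thm:averaging} and~\ref{thm:amalgam}(ii), so $G$ is $C^*$-simple by Lemma~\ref{lem:negligible}.
The converse is Proposition~\ref{prop:normal}.

(ii) Suppose that $\Int G\not\subseteq R(G)$.
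By Lemma~\ref{lem:tree}(i) we can pick $s_i\in K_i\setminus R(G)$ for both $i=0,1$.
By \eqref{eq:germ}, every conjugate of the amenable group $L$ defined there contains $s_0$ or $s_1$.
So \eqref{eq:lower} shows that all averages of $s_0+s_1$ have norm at least $1$.
This is impossible, since $G\setminus R(G)$ is negligible by Theorem~\ref{thm:averaging} and Lemma~\ref{lem:negligible}(ii).

In $\Gamma$, every $h(u)$ lies in $K_0\cup K_1$,
and the defining relations make $g_0$ and $g_1$ conjugate to $h(1)$ and $h(0)$, respectively.
Hence $\Gamma=\Int\Gamma=R(\Gamma)$.
\end{proof}

\end{document}
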